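\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lang}{\mathcal{L}}
\newcommand{\dec}{\mathsf{decode}}
\newcommand{\agree}{\mathsf{agree}}
\newcommand{\lstar}{\ensuremath{\mathtt{L}^{\star}}}

\title{Smoothed learning of automata with side-effects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Side-effects such as non-determinism make automata exponentially more compact. The known learning algorithms for such automata pay for the determinized state space, and under cryptographic assumptions no algorithm can run in time polynomial in the compact one. We show that this barrier disappears under a small random perturbation. Every non-deterministic or alternating automaton with $n$ states is exactly learnable in time polynomial in $n$ if the learner has $O(n)$ reset operations that occasionally land in a wrong, unobserved state. One such reset suffices if acceptance probabilities are reported exactly. The result extends to all finite idempotent semirings, and to every monad with a finite output algebra when transitions have bounded branching. The same method learns layered min-plus automata with generic weights in polynomial time from equivalence queries alone. In all cases the transition structure and the counterexamples are adversarial. The learner never identifies the states: it replaces the observation table by a semidefinite relaxation of the unknown set of state vectors. We also prove two limits: min-plus automata with cycles stay hard for generic weights, and so do automata whose transitions are arbitrary formulas.
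\end{abstract}

\section{Introduction}

Automata learning builds a model of a black-box system by experimenting with it. The \lstar{} algorithm \citep{angluin87} does so in time polynomial in the size of the minimal deterministic automaton, and that size is what limits it in practice. It is therefore natural to learn more compact models. \citet{bollig09} did this for non-deterministic automata (NFAs), and \citet{angluin15} for alternating ones. \citet{heerdt17} unified these algorithms: for any monad $T$ preserving finite sets, their algorithm $\mathtt{L}^\star_T$ returns a \emph{succinct} automaton with side-effects in $T$.

The output of these algorithms is compact, but their complexity bounds are not. The bounds are stated in terms of a deterministic automaton, which can be exponentially larger than the succinct one. One would like to pay only for the succinct automaton. This is possible for weighted automata over a field \citep{bergadano96} and over some rings. For NFAs it is impossible under standard cryptographic assumptions, whatever efficiently evaluable form the hypotheses take \citep{angluin95}. The obstruction carries over to min-plus automata, which contain NFAs, and which are a prominent open case in the work that followed \citep{okudono24,daviaud25,ferreira26}.

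In this paper we ask whether the obstruction survives a small random perturbation, in the spirit of smoothed analysis \citep{spielman04}. We show that it does not, for two kinds of perturbation.

The first concerns the reset that precedes every experiment. Suppose that the reset fails with probability at most $\sigma$, and then leaves the system in some other state. The learner does not know the failure distribution, is not told when a failure occurs, and sees only the verdict on its test word. With $O(n)$ such resets, whose failure distributions are drawn at random once and for all, \emph{every} NFA with $n$ states can be learned exactly in time polynomial in $n$ and $1/\sigma$. For $\sigma=0$ this is the usual model, in which the problem is hard. The same holds for alternating automata and for a wide range of other side-effects.

The second concerns weights. A min-plus automaton is \emph{layered} if each transition belongs to one position of the input. If its weights satisfy no integer relation with small coefficients, it can be learned in polynomial time from equivalence queries alone, and hence from random examples under any distribution. Without the condition on the weights this is infeasible even for deterministic automata \citep{kearns94}.

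To our knowledge these are the first learning algorithms that run in time polynomial in the number of states on arbitrary non-deterministic transition structures, with the Boolean or min-plus semantics. They do not solve the worst-case problem. Their hypotheses are polynomial-size programs, not automata of the target type. The single-reset result and the min-plus result also need exact values with polynomially many bits, although the result with $O(n)$ resets needs only ordinary test outcomes.

\section{Overview and contributions}\label{sec:overview}

We explain the method for NFAs and then list the results.

\subsection{State vectors behind a linear map}

Fix an NFA with $n$ states. Let $x(w)\in\{0,1\}^n$ record which states accept the word $w$. If a reset starts the NFA in state $q$ with probability $c_q$, then $w$ is accepted with probability $c\cdot x(w)$. Several resets give a vector $F(w)=Cx(w)$, where the matrix $C$ is unknown.

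If the learner could see $x(w)$, its task would be easy, because each bit of $x(aw)$ is a disjunction of bits of $x(w)$. What it can obtain from $F$ is less: the affine relations among the vectors $x(w)$. So it knows these vectors up to an unknown change of basis. Linear methods do not finish the job, since an NFA language can have exponential Hankel rank. One could try to undo the change of basis. The known methods for this \citep{nguyen99,kueng19,coron20} need the hidden bits to be in general position. That fails as soon as the language of one state is contained in that of another.

\subsection{Optimizing over an unknown cube}

Our starting point is that a transition solves a linear program. Let $\gamma_q$ be the number of $a$-successors of $q$ that accept $w$, minus $\frac12$. Then $x(aw)$ is the unique maximizer of $\gamma\cdot y$ over the cube $[0,1]^n$. In the learner's basis, both the cube and the objective are unknown.

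For the cube we use the identity $y_q^2=y_q$. The learner cannot write this equation down, because it does not know the functional $y_q$. It can, however, impose \emph{all} quadratic equations that hold on the vectors seen so far. The standard semidefinite relaxation of these equations lies inside the hidden cube. It also contains every vector that satisfies the equations. A vector that violates them enlarges a linear space of dimension $O(n^2)$, so this happens only $O(n^2)$ times.

\begin{example}
A quadratic polynomial that vanishes on seven vertices of $\{0,1\}^3$ also vanishes on the eighth, because its alternating sum over the cube is zero. After seven vertices have been seen, in any basis, the relaxation is therefore the whole cube. In $n$ dimensions, $O(n^2)$ suitable vertices determine all $2^n$.
\end{example}

The objective depends linearly on $x(w)$, and we learn this dependence with the ellipsoid method. Each remaining counterexample supplies a cutting plane.

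\subsection{Contributions and road map of the paper}

Section~\ref{sec:prelim} fixes the model and the tools that we import. The paper then proceeds as follows.
\begin{itemize}
\item Section~\ref{sec:tables} constructs the relaxation and a procedure that decodes state vectors from it.
\item Section~\ref{sec:algorithm} gives a polynomial-time algorithm for \emph{threshold automata} that are observed through a generic linear map (Theorem~\ref{thm:main}).
\item Section~\ref{sec:examples} derives learnability from faulty resets (Theorem~\ref{thm:resets}) and applies it to specific side-effects.
\item Section~\ref{sec:minplus} learns layered min-plus automata with generic weights (Theorem~\ref{thm:minplus}).
\item Section~\ref{sec:limits} shows that neither the layering nor the restriction on transitions can be dropped.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

We write $\one$ for the all-ones vector, $\hat x$ for $(1,x)$, and $[\psi]\in\{0,1\}$ for the truth value of $\psi$. Matrices carry the entrywise inner product and the Frobenius norm. We often use that a $k\times k$ matrix with entries in $\{0,\pm1\}$ has determinant at most $k!$ in absolute value.

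\paragraph{Automata and queries.}
Fix an alphabet $A$, a monad $T$ on sets, and a finite $T$-algebra $\alpha\colon TO\to O$. A \emph{succinct $T$-automaton} has a finite set $X$ of states, an initial state $q_0$, and maps $\delta\colon X\to(TX)^A$ and $\mathsf{out}\colon X\to O$. Each state has a language $\lang_q\colon A^*\to O$, given by
\[
\lang_q(\varepsilon)=\mathsf{out}(q),\qquad
\lang_q(aw)=\alpha\bigl(T(p\mapsto\lang_p(w))(\delta(q)(a))\bigr).
\]
The language of the automaton is $\lang_{q_0}$. NFAs arise from the powerset monad with $O=\{0,1\}$. Several initial states can be replaced by one fresh state in the usual way.

An \emph{equivalence query} submits a hypothesis that can be evaluated in polynomial time. The teacher accepts it or returns an arbitrary word on which it is wrong, together with the correct value. Running times may depend polynomially on the length of the longest counterexample.

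\begin{definition}[Threshold automaton]
A \emph{threshold automaton} with $d$ bits and degree $\kappa\ge1$ consists of a vector $x(\varepsilon)\in\{0,1\}^d$ and real polynomials $P_{a,i}$ of degree at most $\kappa$, for $a\in A$ and $i\le d$. It assigns to each word a \emph{state vector} by
\[
x_i(aw)=[\,P_{a,i}(x(w))>0\,].
\]
\end{definition}

\begin{definition}[Generic probe]
Let $H(d)=2^{d+1}(d+2)!$. A rational matrix $C$ with $d$ columns is \emph{generic} if $Cz\neq0$ for every nonzero $z\in\Z^d$ with $\|z\|_\infty\le H(d)$. We call $C$ a \emph{probe}. A \emph{value query} on $w$ returns $F(w)=Cx(w)$.
\end{definition}

A matrix of full column rank is generic. A single row with random entries of $O(d^2\log d)$ bits is also generic with high probability, as we shall see.

\paragraph{Imported algorithms.}
We use the following deterministic algorithms. All data are rational, and running times refer to bit length.
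\begin{description}
\item[Lattice reduction.] Given linear equations whose integer solutions form a nonzero lattice of rank at most $r$, one finds in polynomial time a nonzero solution at most $2^{r/2}$ times as long as the shortest one \citep{lll82,gls88}.
\item[Semidefinite programming.] Let $\mathcal Y$ be the set of positive semidefinite matrices in a given affine space. Suppose we are given $Y_0$, $\rho$ and $R$ such that, within this space, $\mathcal Y$ contains the ball of radius $\rho$ around $Y_0$ and lies in the ball of radius $R$ around $Y_0$. Given a linear objective and $\eta>0$, one finds in polynomial time a rational point of $\mathcal Y$ whose value is within $\eta$ of the optimum (\citealp{gls88}; see \citealp[Theorem~1.1]{deklerk16}).
\item[Cutting planes.] Given $N$ and $0<\rho\le1\le R$, the ellipsoid method proposes points $G_1,G_2,\ldots\in\Q^N$, and after proposing $G_t$ receives a nonzero \emph{cut} $U_t\in\Q^N$. Suppose that some ball of radius $\rho$, contained in the ball of radius $R$ around the origin, consists of points $G$ with $\langle U_t,G\rangle\ge\langle U_t,G_t\rangle$ for all $t$. Then there are $O(N^2\log(2NR/\rho))$ rounds. The proposals have bit length polynomial in $N$ and the lengths of $\rho$ and $R$, and each round takes polynomial time \citep[Theorem~3.2.1]{gls88}.
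\end{description}

\section{Tables and Decoding}\label{sec:tables}

In this section $x$ is any hidden map from a set of words to $\{0,1\}^d$, the probe $C$ is generic, and $F(w)=Cx(w)$.

A \emph{table} is a list $S$ of words together with their values under $F$. It contains a distinguished \emph{basis} $s_1,\ldots,s_r$, whose state vectors form an affine basis of the affine hull of $x(S)$. Thus $r\le d+1$. Let $B$ be the $d\times r$ matrix with columns $x(s_i)$, and let $\hat B$ have columns $\hat x(s_i)$. The learner knows neither matrix. If $x(w)$ lies in the affine hull, the \emph{coordinates} of $w$ are the unique $\zeta(w)\in\Q^r$ with
\[
\one\cdot\zeta(w)=1,\qquad B\zeta(w)=x(w).
\]
In that case $F(w)=\sum_i\zeta_i(w)F(s_i)$.

Choose $r$ rows of $\hat B$ that form an invertible matrix $B_0$. The entries of $B_0^{-1}$ are at most $(r-1)!$ in absolute value, so each row of $B_0^{-1}$ has $\ell_1$-norm at most $r!$. Hence
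\begin{equation}\label{eq:cond}
\|v\|_\infty\le r!\,\|\hat Bv\|_\infty\qquad\text{for all }v\in\mathbb R^r.
\end{equation}
By Cramer's rule, $\det(B_0)\,\zeta(w)$ is an integer vector with entries at most $r!$ in absolute value, and $|\det B_0|\le r!$.

\begin{lemma}\label{lem:coord}
From $F(s_1),\ldots,F(s_r)$ and $F(w)$ one can decide in polynomial time whether $w$ has coordinates, and compute them if so.
\end{lemma}
\begin{proof}
Put $s_{r+1}=w$. Consider the lattice of all $k\in\Z^{r+1}$ with $\sum_ik_i=0$ and $\sum_ik_iF(s_i)=0$. If it is nonzero, apply lattice reduction to obtain a nonzero $k$. We claim that $w$ has coordinates exactly when a vector $k$ is found and $\|k\|_1\le2^r(r+1)!$.

If $w$ has coordinates, the lattice contains $\det(B_0)\,(\zeta(w),-1)$, which has length at most $\sqrt{r+1}\,r!$. So the vector found satisfies $\|k\|_1\le\sqrt{r+1}\,\|k\|_2\le2^{r/2}(r+1)!$.

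Conversely, suppose $\|k\|_1\le2^r(r+1)!$. The integer vector $z=\sum_ik_ix(s_i)$ satisfies $Cz=0$ and $\|z\|_\infty\le H(d)$. By genericity, $z=0$. The basis is affinely independent, so $k_{r+1}\neq0$ and $\zeta_i(w)=-k_i/k_{r+1}$.
\end{proof}

\begin{definition}[Covered words]
Let $W$ be the real span of the matrices $\zeta(s)\zeta(s)^\top$ for $s\in S$. A word $w$ is \emph{covered} if it has coordinates and $\zeta(w)\zeta(w)^\top\in W$.
\end{definition}

Coverage can be tested in polynomial time by Lemma~\ref{lem:coord}. To \emph{add} an uncovered word we append it to $S$, and also to the basis if it has no coordinates.

\begin{lemma}\label{lem:size}
Starting from the empty table, at most $\binom{d+2}{2}$ uncovered words can be added.
\end{lemma}
\begin{proof}
Suppose $\hat x(w)\hat x(w)^\top$ is a linear combination of the matrices $\hat x(s)\hat x(s)^\top$ with $s\in S$. The first column shows that $w$ has coordinates. Since $\hat x=\hat B\zeta$ and $\hat B$ is injective, $w$ is covered. Each addition therefore increases the dimension of a space of symmetric $(d+1)\times(d+1)$ matrices.
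\end{proof}

We now define the relaxation of a nonempty table:
\[
\mathcal Y=\{Y\in W\mid Y\succeq0,\ \one^\top Y\one=1\},\qquad
K=\{Y\one\mid Y\in\mathcal Y\}.
\]
Every row $\beta$ of $\hat B$ satisfies $(\beta\cdot\zeta(s))^2=(\beta\cdot\zeta(s))(\one\cdot\zeta(s))$ for $s\in S$, because $\beta\cdot\zeta(s)$ is $0$ or $1$. By linearity,
\begin{equation}\label{eq:idem}
\beta^\top Y\beta=\beta^\top Y\one\qquad\text{for all }Y\in W.
\end{equation}

\begin{lemma}\label{lem:relax}
\begin{enumerate}
\item If $w$ is covered, then $\zeta(w)\in K$.
\item If $\xi\in K$, then $\one\cdot\xi=1$, $B\xi\in[0,1]^d$ and $\|\xi\|_\infty\le r!$.
\item Given $g\in\Q^r$ and $\eta>0$, one can compute in polynomial time a rational $\xi\in K$ with $g\cdot\xi\ge\max_{\xi'\in K}g\cdot\xi'-\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), take $Y=\zeta(w)\zeta(w)^\top$.

For (2), let $\xi=Y\one$ with $Y\in\mathcal Y$, and let $\beta$ be a row of $\hat B$. By \eqref{eq:idem},
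\[
\beta\cdot\xi=\beta^\top Y\beta\ge0,\qquad
1-\beta\cdot\xi=(\one-\beta)^\top Y(\one-\beta)\ge0.
\]
The bound on $\|\xi\|_\infty$ follows from \eqref{eq:cond}.

For (3), we check the hypotheses of semidefinite programming. The basis words have the unit vectors as coordinates, so $Y_0=I/r$ lies in $\mathcal Y$. Every symmetric matrix within distance $1/r$ of $Y_0$ is positive semidefinite. For $Y\in\mathcal Y$, the matrix $B_0YB_0^\top$ is positive semidefinite, and its diagonal lies in $[0,1]$ by the computation above. Its entries are therefore at most $1$ in absolute value, and those of $Y$ are at most $(r!)^2$. So we may take the radii $1/r$ and $r(r!)^2+1$.
\end{proof}

Put $\theta=1/(2(r!)^3)$, and let $\xi(g)$ be the point computed in Lemma~\ref{lem:relax}(3) with $\eta=\theta/2$. Define $\dec(g)$ by rounding each entry of $\xi(g)$ to the nearest fraction with denominator at most $r!$. Continued fractions do this in polynomial time.

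\begin{lemma}[Decoding]\label{lem:decode}
Let $w$ be covered, let $\zeta=\zeta(w)$, and suppose that $\dec(g)\neq\zeta$. Then
\[
\|B(\zeta-\xi(g))\|_\infty\ge\theta
\qquad\text{and}\qquad
g\cdot(\zeta-\xi(g))\le\theta/2 .
\]
\end{lemma}
\begin{proof}
The entries of $\zeta$ have denominators at most $r!$, and distinct such fractions differ by at least $(r!)^{-2}$. Since rounding does not return $\zeta$, we have $\|\zeta-\xi(g)\|_\infty\ge\frac12(r!)^{-2}$. As $\one\cdot(\zeta-\xi(g))=0$, the first inequality follows from \eqref{eq:cond}. The second holds because $\zeta\in K$.
\end{proof}

\section{A General Algorithm}\label{sec:algorithm}

We now let $x$ come from a threshold automaton of degree $\kappa$. The target language is $\lang=\varphi\circ F$ for a known function $\varphi$ computable in polynomial time. Equivalence queries concern $\lang$ only.

\begin{theorem}\label{thm:main}
Fix $\kappa$. There is a deterministic algorithm that, given $d$ and $A$, learns $\lang$ exactly from value and equivalence queries, for every threshold automaton with $d$ bits and degree $\kappa$ and every generic probe $C$. Its running time is polynomial in $d$, $|A|$, the bit length of $C$, and the length of the longest counterexample.
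\end{theorem}

The learner keeps a table whose first basis word is $\varepsilon$. For each letter $a$ it also runs an instance of the ellipsoid method on $r\times r^\kappa$ matrices, with parameters
\[
N=r^{\kappa+1},\qquad D=(d+1)^\kappa,\qquad
R=NdD\cdot D!+1,\qquad
\rho=\frac{\theta}{4N(r!)^{\kappa+1}}.
\]
Let $G_a$ be the current proposal of that instance. The \emph{hypothesis} reads a word from right to left:
\[
h(\varepsilon)=\zeta(\varepsilon),\qquad
h(aw)=\dec\bigl(G_a\,h(w)^{\otimes\kappa}\bigr).
\]
Its output on $w$ is $\varphi\bigl(\sum_ih_i(w)F(s_i)\bigr)$. The entries of $h(w)$ lie in $[-r!,r!]$ and have denominators at most $r!$. So the hypothesis is a finite-state machine with $O(d^2\log d)$ bits of memory and a polynomial-time transition function. The algorithm is given in Figure~\ref{fig:alg}.

\begin{figure}[t]
\hrule\smallskip
\begin{enumerate}
\item Start with the table $S=(\varepsilon)$, and start the ellipsoid instances.
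\item Submit the hypothesis. If it is accepted, return it. Otherwise let $w$ be the counterexample.
\item Ask a value query for every suffix of $w$.
\item If some suffix is not covered, add one such suffix to the table. If the basis grew, restart all ellipsoid instances. Go to step 2.
\item Otherwise let $av$ be the shortest suffix of $w$ with $h(av)\neq\zeta(av)$. Put $p=\zeta(v)^{\otimes\kappa}$ and $\xi=\xi(G_ap)$. Give the cut $U=(\zeta(av)-\xi)\,p^\top$ to the instance for $a$. Go to step 2.
\end{enumerate}
\smallskip\hrule
\caption{Learning a threshold automaton through a generic probe.}\label{fig:alg}
\end{figure}

\paragraph{Correctness.}
The algorithm stops only with a correct hypothesis, so we need to bound the number of rounds. We first show that the true transitions are given by an objective of bounded size.

\begin{lemma}\label{lem:objective}
For each letter $a$ there is a matrix $G_a^*$ that depends only on the automaton and the basis, has norm at most $R-1$, and has the following property. If $v$ and $av$ have coordinates and $B\xi\in[0,1]^d$, then
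\[
\bigl(G_a^*\,\zeta(v)^{\otimes\kappa}\bigr)\cdot(\zeta(av)-\xi)\ \ge\ \|B(\zeta(av)-\xi)\|_\infty .
\]
\end{lemma}
\begin{proof}
A polynomial of degree at most $\kappa$ in $y$ is a linear form in $\hat y^{\otimes\kappa}\in\mathbb R^D$. After subtracting a small constant from $P_{a,i}$ and scaling, we obtain $\omega\in\mathbb R^D$ such that, for every $y\in\{0,1\}^d$,
\[
\omega\cdot\hat y^{\otimes\kappa}\ge1\ \text{ if }P_{a,i}(y)>0,\qquad
\omega\cdot\hat y^{\otimes\kappa}\le-1\ \text{ otherwise.}
\]
This feasible system in $\omega$ has coefficients in $\{0,\pm1\}$. Take a basic solution and multiply it by the absolute value of its determinant. This gives an integer solution with entries at most $D!$ in absolute value. Let $\Gamma_a$ be the $d\times D$ matrix with these solutions as rows, and put
\[
G_a^*=B^\top\Gamma_a\hat B^{\otimes\kappa}.
\]
Its $N$ entries are at most $dD\cdot D!$ in absolute value.

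Let $\gamma=\Gamma_a\hat x(v)^{\otimes\kappa}$. Since $\hat x(v)=\hat B\zeta(v)$, we have $G_a^*\zeta(v)^{\otimes\kappa}=B^\top\gamma$. The left-hand side of the claim is therefore
\[
\sum_{i=1}^d\gamma_i\bigl(x_i(av)-(B\xi)_i\bigr).
\]
If $x_i(av)=1$, then $\gamma_i\ge1$ and $(B\xi)_i\le1$. If $x_i(av)=0$, then $\gamma_i\le-1$ and $(B\xi)_i\ge0$. In both cases the $i$-th term is at least $|x_i(av)-(B\xi)_i|$.
\end{proof}

\begin{lemma}\label{lem:cut}
Step 5 is well defined. Its cut $U$ is nonzero and satisfies $\langle U,G\rangle\ge\langle U,G_a\rangle$ for every $G$ within distance $\rho$ of $G_a^*$.
\end{lemma}
\begin{proof}
In step 5 all suffixes of $w$ are covered. If $h(w)=\zeta(w)$, the hypothesis would output $\varphi(F(w))$, so $h(w)\ne\zeta(w)$. Since $h(\varepsilon)=\zeta(\varepsilon)$, the suffix $av$ exists, and $h(v)=\zeta(v)$ by minimality. Thus $\dec(G_ap)\neq\zeta(av)$. Lemmas~\ref{lem:relax}, \ref{lem:decode} and~\ref{lem:objective} give
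\[
\langle U,G_a\rangle\le\theta/2,\qquad
\langle U,G_a^*\rangle\ge\|B(\zeta(av)-\xi)\|_\infty\ge\theta .
\]
In particular $U\ne0$. The entries of $U$ are at most $2(r!)^{\kappa+1}$ in absolute value, so $\rho\|U\|\le\theta/2$. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:size}, at most $\binom{d+2}2$ rounds end in step 4. The basis takes at most $d+1$ values. While it is fixed, so are the matrices $G_a^*$, even if the table grows. By Lemma~\ref{lem:cut}, the ball of radius $\rho$ around $G_a^*$ then satisfies every cut given to the instance for $a$. Each instance therefore receives $O(N^2\log(2NR/\rho))$ cuts.

The proposals, the coordinates and the decoded vectors all have polynomially bounded bit length. Hence so do the points $\xi$ and the cuts, and every round takes polynomial time.
\end{proof}

\paragraph{Query complexity.}
We have $N=O(d^{\kappa+1})$ and $\log(2NR/\rho)=O(d^\kappa\log(d+1))$. The algorithm thus asks $O(|A|\,d^{3\kappa+3}\log(d+1))$ equivalence queries. A counterexample of length $m$ costs $m+1$ value queries, all on its suffixes. We have not optimized these bounds.

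\section{Faulty Resets and Examples}\label{sec:examples}

Fix a succinct $T$-automaton with $n$ states. Let $\sigma\le1/3$ be the reciprocal of an integer. The learner is told $n$ and $\sigma$.

\begin{definition}[Faulty reset]
A \emph{$(\sigma,b)$-faulty reset} is created by drawing, for each state $q\neq q_0$, an independent uniform $u_q\in\{0,\ldots,2^b-1\}$. These numbers stay fixed and are hidden from the learner. Each use of the reset starts the automaton in $q\ne q_0$ with probability $\sigma u_q/(n2^b)$, and otherwise in $q_0$. A \emph{test} on $w$ uses the reset and returns $\lang_q(w)$, without revealing the start state $q$.
\end{definition}

An \emph{encoding of degree $\kappa$} is a known list of subsets $O_1,\ldots,O_j$ of $O$ with two properties. First, their indicator functions together with the constant function span $\mathbb R^O$. Second, the $d=nj$ bits $x_{q,i}(w)=[\lang_q(w)\in O_i]$ form the state vector of a threshold automaton of degree $\kappa$.

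\begin{theorem}\label{thm:resets}
Fix $\kappa$, and let $0<\epsilon<1$. The language of every succinct $T$-automaton with an encoding of degree $\kappa$ can be learned exactly, with probability at least $1-\epsilon$, from equivalence queries together with either of the following:
\begin{enumerate}
\item tests with $\ell=4n+\lceil8\ln(2/\epsilon)\rceil$ independently created $(\sigma,1)$-faulty resets;
\item exact output distributions of tests with a single $(\sigma,b)$-faulty reset, where
\[
b=\lceil n\log_2(2H(d)+1)+\log_2(1/\epsilon)\rceil .
\]
\end{enumerate}
The running time is polynomial in $d$, $|A|$, $\log(1/\epsilon)$ and the length of the longest counterexample. It is polynomial in $1/\sigma$ in case 1, and in $\log(1/\sigma)$ in case 2.
\end{theorem}
\begin{proof}
Let $c\in\Q^n$ be the start distribution of a faulty reset. For a fixed nonzero $z\in\mathbb R^n$,
\[
c\cdot z=z_{q_0}+\frac{\sigma}{n2^b}\sum_{q\neq q_0}u_q\,(z_q-z_{q_0}).
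\]
If $z$ is constant, this is nonzero. Otherwise it depends injectively on some $u_q$. In both cases
\begin{equation}\label{eq:anti}
\Pr[c\cdot z=0]\le2^{-b}.
\end{equation}

Let $C_0$ have the start distributions of the available resets as rows. The probabilities that a test on $w$ returns an element of $O_i$ form the vector $C_0\,(x_{q,i}(w))_{q}$. Taking all $i$ together gives $F(w)=Cx(w)$, where $C$ is block diagonal with $j$ copies of $C_0$. By the spanning property, the output distribution of the first reset is a known affine function of $F(w)$. In this distribution, $\lang_{q_0}(w)$ has probability at least $1-\sigma>1/2$. This defines $\varphi$. To apply Theorem~\ref{thm:main}, it remains to check that $C$ is generic and to answer value queries.

In case 2, value queries are given. By \eqref{eq:anti} and a union bound, the probability that $C_0z=0$ for some nonzero integer vector with $\|z\|_\infty\le H(d)$ is at most $(2H(d)+1)^n2^{-b}\le\epsilon$. Outside this event $C$ is generic.

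In case 1, reveal the rows of $C_0$ one at a time. While the rank is below $n$, fix a nonzero kernel vector. By \eqref{eq:anti}, the next row increases the rank with probability at least $1/2$. Since $\ell\ge4n$, Hoeffding's inequality shows that the final rank is below $n$ with probability at most $e^{-\ell/8}\le\epsilon/2$. Otherwise $C$ has full column rank. Every entry of $F(w)$ is a multiple of $\sigma/(2n)$. So $O((n/\sigma)^2\log(2\ell jt/\epsilon))$ tests per reset determine the answer to the $t$-th value query exactly, except with probability $\epsilon/(4t^2)$. These probabilities sum to less than $\epsilon/2$.
\end{proof}

We now exhibit encodings. In each case the transition structure is otherwise arbitrary.

\paragraph{Non-deterministic and universal automata.}
Take $O_1=\{1\}$, so that $d=n$. Let $Y$ be the set of $a$-successors of $q$. For an NFA, $x_q(aw)=[\sum_{p\in Y}x_p(w)>0]$. For a universal automaton, $x_q(aw)=[\sum_{p\in Y}x_p(w)-|Y|+\frac12>0]$. Both have degree $1$.

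\paragraph{Alternating automata.}
An automaton with existential and universal states mixes the two rules, and again has degree $1$. Majority transitions and weighted threshold transitions may be added freely, so recurrent networks of threshold gates are included. A transition in disjunctive normal form, with at most $\kappa$ states in each conjunction, has degree $\kappa$.

\paragraph{Idempotent semirings.}
Let $O$ be a finite semiring whose addition is a join $\vee$, so that $\lang_q(aw)=\bigvee_p\delta(q,a,p)\,\lang_p(w)$. Use one set $\{o'\mid o'\not\le o\}$ for each $o\in O$. The functions $[\,\cdot\le o]$ form a basis of $\mathbb R^O$ by triangularity, which gives the spanning property. Moreover,
\[
\lang_q(aw)\not\le o\iff\sum_p[\delta(q,a,p)\,\lang_p(w)\not\le o]>0 .
\]
Each summand is a function of $\lang_p(w)$, and hence affine in the bits of $p$. The degree is $1$, and the running time is polynomial in $|O|$ as well. This covers the bounded tropical semirings, with the bound written in unary.

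\paragraph{Arbitrary monads.}
Say that the automaton has \emph{branching} $\kappa$ if each $\delta(q)(a)$ comes from $TY$ for some $Y\subseteq X$ with $|Y|\le\kappa$. Then $\lang_q(aw)$ depends only on the values $\lang_p(w)$ for $p\in Y$. Encode by the singletons of $O$. The bit $[\lang_q(aw)=o]$ is a sum of products $\prod_{p\in Y}[\lang_p(w)=o_p]$, so the degree is $\kappa$. Theorem~\ref{thm:resets} therefore applies to every monad and every finite output algebra when the branching is bounded.

\section{Min-Plus Automata}\label{sec:minplus}

A \emph{min-plus automaton} is an NFA with an integer weight $c_e$ on each of its $d$ transitions. It maps $w$ to the least total weight $f(w)$ of an accepting run, or to $\infty$ if there is none. It is \emph{layered of length $m$} if its states are partitioned into $Q_0,\ldots,Q_m$, where $Q_0$ is the set of initial states, $Q_m$ is the set of final states, and each transition leads from some $Q_{t-1}$ to $Q_t$. On words of length $m$, any automaton unrolls into a layered one.

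Here no extra oracle is needed, because the weight vector $c$ is itself a probe.

\begin{theorem}\label{thm:minplus}
There is a deterministic algorithm that, given $m$ and $L$, exactly learns every layered min-plus automaton of length $m$ whose weight vector is generic and satisfies $\|c\|_\infty\le2^L$. It uses only equivalence queries, at most $\binom{d+2}2+1$ of them, and runs in time polynomial in $d$, $m$, $L$ and $|A|$.
\end{theorem}
\begin{proof}
A \emph{path} is a sequence of consecutive transitions from $Q_0$ to $Q_m$. We identify it with its incidence vector in $\{0,1\}^d$. By genericity, distinct paths have distinct weights. For an accepted word $w$, let $x(w)$ be its unique optimal run. Then $f(w)=c\cdot x(w)$, so Section~\ref{sec:tables} applies with $F=f$. The learner starts with the empty table and the hypothesis $\infty$, and adds every counterexample to the table.

\emph{The hypothesis.} Words of length other than $m$ are mapped to $\infty$. For words of length $m$, let $\agree(w,s)$ be the number of positions at which $w$ and $s$ have the same letter. Put $M=2m2^L+1$. On input $w$, compute
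\[
g_i=M\cdot\agree(w,s_i)-f(s_i)\quad(i\le r),\qquad z=\dec(g).
\]
Output $\sum_iz_if(s_i)$ if
\begin{equation}\label{eq:check}
\one\cdot z=1,\qquad zz^\top\in W,\qquad\sum_iz_i\,\agree(w,s_i)=m,
\end{equation}
and output $\infty$ otherwise.

To analyze it, let $\mu\in\{0,1\}^d$ mark the transitions whose letter equals the letter of $w$ at their position. Then $\agree(w,s_i)=\mu\cdot x(s_i)$, and $g=B^\top\gamma$ for $\gamma=M\mu-c$. Whenever $\one\cdot\xi=1$, the vector $B\xi$ is an affine combination of paths. It therefore satisfies flow conservation and has total flow $1$ through each layer. If it is also non-negative, flow decomposition shows that it is a convex combination of paths.

\emph{The hypothesis never underestimates $f$.} Suppose \eqref{eq:check} holds. Applying \eqref{eq:idem} to $zz^\top$ gives $(\beta\cdot z)^2=\beta\cdot z$ for each row $\beta$ of $B$. So $Bz$ is a unit flow with entries in $\{0,1\}$, that is, a path. The last condition says $\mu\cdot Bz=m$, so this path is a run on $w$. The output is its weight, which is at least $f(w)$.

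\emph{The hypothesis is correct on covered words.} Let $w$ be accepted and covered. Every path $y\neq x(w)$ satisfies $\gamma\cdot(x(w)-y)\ge1$. If $y$ is a run on $w$, this holds because the weights are integers and $x(w)$ is the unique optimum. If not, then $\mu\cdot y\le m-1$, and the difference is at least $M-2m2^L=1$.

For $\xi\in K$, Lemma~\ref{lem:relax}(2) lets us write $B\xi=\lambda x(w)+(1-\lambda)y'$, where $\lambda\in[0,1]$ and $y'$ is a convex combination of other paths. Then
\[
g\cdot(\zeta(w)-\xi)=\gamma\cdot(x(w)-B\xi)\ge1-\lambda\ge\|B(\zeta(w)-\xi)\|_\infty .
\]
The two inequalities of Lemma~\ref{lem:decode} cannot both hold, so $z=\zeta(w)$. This vector satisfies \eqref{eq:check}, and the output is $f(w)$.

Since the hypothesis never underestimates, every counterexample is an accepted word. Since it is correct on covered words, every counterexample is uncovered. Lemma~\ref{lem:size} bounds their number.
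\end{proof}

To \emph{perturb} integer weights $\bar c_e$ with parameters $1\le b\le b'$, we replace them by $c_e=2^{b'}\bar c_e+u_e$, where the $u_e$ are independent and uniform in $\{0,\ldots,2^b-1\}$. Taking $b'$ large makes the relative change as small as desired.

\begin{corollary}\label{cor:smoothed}
Perturb the weights of any layered min-plus automaton with
\[
b\ge d\log_2(2H(d)+1)+\log_2(1/\epsilon),
\]
a bound that is $O(d^2\log(d+1)+\log(1/\epsilon))$. With probability at least $1-\epsilon$, the result is exactly learnable in polynomial time from equivalence queries. It is then also PAC learnable in polynomial time from labelled examples, under every distribution on $A^m$.
\end{corollary}
\begin{proof}
Each nonzero $z\in\Z^d$ has $\Pr[c\cdot z=0]\le2^{-b}$, so $c$ is generic with probability at least $1-\epsilon$. Apply Theorem~\ref{thm:minplus}. For PAC learning, replace equivalence queries by random sampling \citep{angluin88}.
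\end{proof}

If $2^{b'}\ge m2^b$, the unperturbed function equals $\lfloor f/2^{b'}\rfloor$, so it is learned as well.

\section{Limits}\label{sec:limits}

In this section we assume that there are pseudorandom functions $f_k\colon\{0,1\}^\lambda\to\{0,1\}$ computed by formulas of depth $O(\log\lambda)$. This follows from the hardness of factoring, or from the decisional Diffie--Hellman assumption \citep{naor04}.

In a layered automaton, the set of transitions used by a run determines the run. With cycles it does not, and a computation can be hidden in the order of the transitions.

\begin{theorem}\label{thm:cycles}
Let $1\le b\le b'$ be polynomially bounded, efficiently computable functions of the size of the automaton. No polynomial-time learner with value and equivalence queries can, for every min-plus automaton with weights in $\{0,1\}$, learn its perturbation with probability at least $2/3$. In particular, no such learner succeeds on all min-plus automata with generic weights.
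\end{theorem}
\begin{proof}
By the theorem of \citet{barrington89}, $f_k$ is computed by a polynomial-length program over the permutations of $\Z_5$. Its product is the identity if $f_k(y)=0$, and the shift $s\mapsto s+1$ if $f_k(y)=1$. By inserting identity steps, we may assume that it reads the word $v=y^J$, where $J$ is polynomial in $\lambda$ and independent of $k$. Let $\Lambda=\lambda J$, and let $\pi_{t,a}$ be the permutation applied at step $t$ on the bit $a$. Append one further shift to the last step. The product is now $s\mapsto s+j$, where $j=1+f_k(y)$.

The \emph{secret part} of our automaton has states $(t,s)$ for $0\le t\le\Lambda$ and $s\in\Z_5$. The state $(0,0)$ is initial and final. The transitions are
\[
(t-1,s)\xrightarrow{a}(t,\pi_{t,a}(s))\quad(a\in\{0,1\}),\qquad
(\Lambda,s)\xrightarrow{\#}(0,s),\qquad
(\Lambda,s)\xrightarrow{\$}(0,s).
\]
We name the weight of a transition by its source and letter, as in $c(t,s,a)$. These names do not depend on $k$.

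The \emph{codeword} of $y$ is $v\,\#\,(v\,\$)^4$. The \emph{public part} is an NFA of polynomial size that accepts exactly the words that are not codewords. It either detects a wrong format or guesses two positions that should carry the same bit and do not. This masking step follows \citet{angluin95}. Our automaton is the disjoint union of the two parts, with weight $0$ on public transitions and weight $1$ on secret ones before perturbation.

After perturbation, every public transition is cheaper than every secret one. So the value of a non-codeword is determined by the public part. On the codeword of $y$ there is exactly one accepting run, and it makes five passes through the secret part. The passes start at $0,j,2j,3j,4j$, which are all the elements of $\Z_5$. As the steps are permutations, the passes occupy all five states at every position. The letter $\#$ is read at $s=j$, and $\$$ is read at each of the other four states. The value is therefore
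\begin{equation}\label{eq:value}
\sum_{t=1}^{\Lambda}\sum_{s\in\Z_5}c(t-1,s,v_t)+\sum_{s\in\Z_5}c(\Lambda,s,\$)+\bigl(c(\Lambda,j,\#)-c(\Lambda,j,\$)\bigr).
\end{equation}
This depends on the key only through $f_k(y)$.

Given a learner, we build a distinguisher with oracle access to a Boolean function. It draws the weights itself and runs the learner up to its time bound. It answers value queries using the public part or \eqref{eq:value}, with the oracle in place of $f_k$. It tests each submitted hypothesis on the codewords of $\lambda$ fresh random strings $y$. If a test fails, it returns that codeword as a counterexample. If all tests succeed, it accepts. We may assume that the learner submits its final hypothesis.

If the oracle is $f_k$, the simulation is a valid teacher until it accepts. So it accepts with probability at least $2/3$. Now let the oracle be a random function. The two possible values of \eqref{eq:value} coincide with probability at most $2^{-b}\le1/2$. When they differ, a hypothesis passes $\lambda$ tests on previously unqueried strings with probability at most $2^{-\lambda}$. A test string has been queried before with negligible probability. The distinguisher thus has advantage $1/6-o(1)$, a contradiction.

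For the last sentence of the theorem, choose $b$ as in Corollary~\ref{cor:smoothed} with $\epsilon=1/3$.
\end{proof}

Theorem~\ref{thm:resets} likewise needs some restriction on transitions.

\begin{proposition}
Alternating automata whose transitions are arbitrary positive Boolean formulas are not learnable in polynomial time, even if a value query returns the whole state vector.
\end{proposition}
\begin{proof}
Over $A=\{0,1\}$, take states $p_1,\ldots,p_\lambda$, where $p_i$ accepts the words whose $i$-th letter exists and is $1$. Add states for the complements of these languages. The initial state rejects $\varepsilon$. On either letter it moves to a formula for $f_k$ in the other states, with negations pushed to the leaves. The state vector of any word can be computed with one call to $f_k$, and the word $0y$ is accepted exactly when $f_k(y)=1$. The distinguisher above applies, with the words $0y$ as codewords.
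\end{proof}

\section{Conclusion}

Slightly faulty resets make NFAs, alternating automata and many other automata with side-effects learnable in time polynomial in their succinct size. Generic weights do the same for layered min-plus automata. In both cases the learner sees $0/1$ vectors through an unknown linear map, and the quadratic equations that they satisfy are enough to optimize over the hidden cube.

\paragraph{Related Work.}
The framework of succinct $T$-automata is that of \citet{heerdt17}. Their query bounds, like those of \citet{bollig09}, depend on the size of a deterministic automaton. In return, those algorithms work with the unperturbed teacher and output automata of the intended type.

Weighted automata are learnable over fields \citep{bergadano96} and principal ideal domains \citep{heerdt20}, with efficient algorithms for the integers \citep{buna24} and number rings \citep{aristote25}. For other semirings, recent work studies whether table-based algorithms terminate \citep{okudono24,daviaud25,bertram26}. \citet{ferreira26} learn minimal weighted automata with an SMT solver and prove termination for finite semirings. None of these gives a polynomial bound for non-deterministic min-plus automata. Random state labels have been used to help learn deterministic automata \citep{freund97,angluin09}, and perturbed input distributions to learn DNF formulas \citep{kalai09}.

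The ingredients of our algorithm have the following origins. Lemma~\ref{lem:coord} adapts the lattice attacks on subset sums \citep{lagarias85} and hidden subset sums \citep{nguyen99}; see \citet{song21} for a use of lattice reduction in learning. The closest work on hidden binary vectors is by \citet{coron20}, who linearize the equations $y_q^2=y_q$, and by \citet{kueng19}, who use a semidefinite program. Both recover the hidden vectors, under a randomness or an independence assumption on them. We make no such assumption and recover only what prediction needs. The set $K$ is a first theta body in the sense of \citet{gouveia10}, who showed that such bodies are exact for polytopes with two-valued slacks. Building such relaxations from sample points is due to \citet{cifuentes17}. Lemma~\ref{lem:size} is the closure argument of \citet{helmbold92}. The ellipsoid method was used for online learning by \citet{maass94}. \citet{jabbari16} used it to learn an unknown objective when the constraints are known and the solutions are visible.

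\paragraph{Future Work.}
We do not know whether a single faulty reset suffices when probabilities must be estimated by sampling. It is also open whether Theorem~\ref{thm:minplus} holds for perturbations with $O(\log d)$ bits, and whether our hypotheses can be converted efficiently into automata of the target type. Finally, Theorem~\ref{thm:cycles} uses a very sparse set of hard inputs. Min-plus automata with cycles and generic weights may still be learnable in polynomial time under the uniform distribution.

\end{document}
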